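\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Distribution spaces associated with elliptic operators]{A short proof of the interpolation theorem for distribution spaces associated with elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be an elliptic differential operator with smooth coefficients on the closure of a bounded Lipschitz domain, and let $X(A,Y)$ consist of all $u\in X$ with $Au\in Y$. Chepurukhina and Murach described the result of applying an arbitrary interpolation functor to two such spaces when $X$ is a Besov or Triebel--Lizorkin space. Their proof relies on the Fredholm theory of elliptic boundary-value problems in quasi-Banach spaces and on a reduction to smooth domains. We prove the full theorem without either of these. It is enough to divide by the principal symbol and to sum a finite geometric series. The argument works for elliptic operators of any order and does not require proper ellipticity. It also shortens the proofs of the accompanying theorems on separability, density, and elliptic problems with rough boundary data.
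\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note concerns the spaces
\begin{equation*}
X(A,Y):=\{u\in X:Au\in Y\},\qquad \|u\|_{X(A,Y)}:=\|u\|_{X}+\|Au\|_{Y}.
\end{equation*}
Here, $A$ is an elliptic partial differential operator (PDO) on the closure of a bounded Lipschitz domain $\Omega$, and $X$ and $Y$ are quasi-Banach spaces of distributions in $\Omega$. Since the work of Lions and Magenes \cite{LM72}, such spaces have been used to solve elliptic problems whose boundary data are too rough for the trace theorem.

The main theorem of Chepurukhina and Murach \cite[Theorem~3.1]{CM24} says that the interpolation between these spaces reduces to two separate interpolations, one for $u$ and one for $Au$. The space $X$ may be any Besov or Triebel--Lizorkin space, and the functor is arbitrary. The difficulty is to find a linear operator $R$ that gains as many derivatives as $A$ loses and that makes $I-AR$ sufficiently smoothing. In \cite{CM24} such an operator is obtained, for smooth domains, from the Dirichlet problem for $A^{r}A^{r\ast}+I$ with large $r$. This calls for the theory of elliptic boundary-value problems in the full Besov and Triebel--Lizorkin scales \cite{FR95, Johnsen96}. A further argument carries the interpolation formula over to Lipschitz domains.

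Our purpose is to remove both steps. No boundary condition is required of $Rf$, so there is no need to solve a boundary-value problem. We extend $f$ to $\mathbb{R}^{n}$, divide by the principal symbol of $A$, and restrict the result to $\Omega$. By the Leibniz rule, the error is one derivative smoother than $f$. Repeating this finitely many times gives $R$ directly on the Lipschitz domain. The proof quotes no theorem about elliptic or pseudodifferential operators and no result of \cite{CM24}. It uses only the multiplier, embedding, and extension theorems for the function spaces.

The note has five sections. Section~\ref{sec2} constructs $R$. Section~\ref{sec3} proves the interpolation theorem (Theorem~\ref{th-main}) and then the results on separability and density (Theorem~\ref{th-dense} and Corollary~\ref{cor-dense}). Section~\ref{sec4}, on which the preceding ones do not depend, applies $R$ to elliptic problems with rough boundary data (Theorem~\ref{th-Fredholm}). Section~\ref{sec5} indicates the origin of the ideas used and compares the proofs.

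\section{Basic results}\label{sec2}

Throughout, $\Omega\subset\mathbb{R}^{n}$, with $n\geq2$, is a bounded Lipschitz domain, and all spaces are complex. The letters $E$ and $G$ stand for $B$ or $F$. Thus, $E^{s}_{p,q}(\mathbb{R}^{n})$ is a Besov or Triebel--Lizorkin space, where
\begin{equation}\label{indexes}
s\in\mathbb{R},\quad 0<p,q\leq\infty,\quad\mbox{and}\quad p<\infty\;\;\mbox{if}\;\;E=F.
\end{equation}
The space $E^{s}_{p,q}(\Omega)$ consists of the restrictions $w\!\upharpoonright\!\Omega$ of all $w\in E^{s}_{p,q}(\mathbb{R}^{n})$ and carries the quotient quasi-norm. Let $\mathcal{U}(\Omega)$ be the class of these spaces over $\Omega$, and let $\Sigma$ be their union. The set $C^{\infty}(\overline{\Omega})$ is also defined by restriction from $\mathbb{R}^{n}$. We write $\langle\xi\rangle:=(1+|\xi|^{2})^{1/2}$ and let $h(D)$ denote the Fourier multiplier with symbol $h(\xi)$.

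We need three known properties of these spaces.

\begin{itemize}
\item[(P1)] \emph{Multipliers} \cite[Theorems 2.3.7, 2.3.8, and 2.8.2]{Triebel83}. Given $E,s,p,q$ and $t\in\mathbb{R}$, there are numbers $L$ and $c$ such that
\begin{equation*}
\|g\,h(D)w\|_{E^{s-t}_{p,q}(\mathbb{R}^{n})}\leq
c\sup_{x,\,|\mu|\leq L}|\partial^{\mu}g|
\sup_{\xi,\,|\nu|\leq L}\bigl(\langle\xi\rangle^{|\nu|-t}|\partial^{\nu}h|\bigr)
\|w\|_{E^{s}_{p,q}(\mathbb{R}^{n})}.
\end{equation*}
Here, $g(x)$ and $h(\xi)$ are any smooth functions for which every $\partial^{\mu}g$ and every $\langle\xi\rangle^{|\nu|-t}\partial^{\nu}h$ is bounded.
\item[(P2)] \emph{Embeddings.} If $s-\alpha>\max\{0,n/p-n/\beta\}$, then $E^{s}_{p,q}(\Omega)\hookrightarrow G^{\alpha}_{\beta,\gamma}(\Omega)$ continuously. (Apply \cite[Theorem~3.3.1]{Triebel83} to a ball containing $\Omega$, and restrict to $\Omega$.) In particular, $\Sigma$ is a linear space.
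\item[(P3)] \emph{Extension} (\cite[Theorem~4.1]{Rychkov99}; see also \cite[Section~1]{ShiYao}). There is a linear mapping $J:\Sigma\to\mathcal{S}'(\mathbb{R}^{n})$ with $(Jf)\!\upharpoonright\!\Omega=f$ that is bounded from $E^{s}_{p,q}(\Omega)$ to $E^{s}_{p,q}(\mathbb{R}^{n})$ for all parameters \eqref{indexes}.
\end{itemize}

For $t\in\mathbb{R}$, let $\mathbf{S}^{t}$ be the set of all functions $b\in C^{\infty}(\mathbb{R}^{n}\times\mathbb{R}^{n})$ that vanish for $x$ outside some compact set and satisfy
\begin{equation*}
|\partial_{x}^{\mu}\partial_{\xi}^{\nu}b(x,\xi)|\leq c_{\mu,\nu}\langle\xi\rangle^{t-|\nu|}
\quad\mbox{for all multi-indices $\mu$ and $\nu$}.
\end{equation*}
Given $b\in\mathbf{S}^{t}$ and $f\in\Sigma$, we put
\begin{equation}\label{Op}
(\Op(b)f)(x):=(2\pi)^{-n}\int e^{ix\cdot\xi}\,b(x,\xi)\,\widehat{Jf}(\xi)\,d\xi,
\quad x\in\Omega.
\end{equation}
This is understood in $\mathcal{D}'(\Omega)$. Namely, the value of $\Op(b)f$ at $\varphi\in C^{\infty}_{0}(\Omega)$ is the value of $(2\pi)^{-n}\widehat{Jf}$ at the Schwartz function
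\begin{equation}\label{test}
\xi\mapsto\int e^{ix\cdot\xi}\,b(x,\xi)\,\varphi(x)\,dx.
\end{equation}

\begin{lemma}\label{lem-Op}
If $b\in\mathbf{S}^{t}$, then $\Op(b):E^{s}_{p,q}(\Omega)\to E^{s-t}_{p,q}(\Omega)$ is bounded for all parameters \eqref{indexes}.
\end{lemma}

\begin{proof}
Take an open cube, of side $2\pi/\delta$, that contains $\Omega$ and the $x$-support of $b$. Expand $b$ in a Fourier series in this cube:
\begin{equation*}
b(x,\xi)=\sum_{k\in\delta\mathbb{Z}^{n}}e^{ik\cdot x}\,b_{k}(\xi).
\end{equation*}
Integration by parts in the formula for $b_{k}$ gives
\begin{equation*}
|\partial^{\nu}b_{k}(\xi)|\leq c_{\nu,K}\langle k\rangle^{-K}\langle\xi\rangle^{t-|\nu|}
\quad\mbox{for all $\nu$ and $K>0$}.
\end{equation*}
The function \eqref{test} therefore equals $\sum_{k}b_{k}(\xi)\,\widehat{\varphi}(-\xi-k)$, the series converging in $\mathcal{S}(\mathbb{R}^{n})$. Hence,
\begin{equation*}
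\Op(b)f=\sum_{k}\bigl(e^{ik\cdot x}\,b_{k}(D)Jf\bigr)\!\upharpoonright\!\Omega
\quad\mbox{in}\quad\mathcal{D}'(\Omega).
\end{equation*}
By (P1) and (P3), the quasi-norm of the $k$-th term in $E^{s-t}_{p,q}(\Omega)$ is at most $c_{K}\langle k\rangle^{L-K}\|f\|_{E^{s}_{p,q}(\Omega)}$. This quasi-norm raised to the power $\tau:=\min\{1,p,q\}$ is subadditive. It remains to take $K>L+n/\tau$ and to sum over $k$.
\end{proof}

Let $A=\sum_{|\mu|\leq d}a_{\mu}(x)\partial^{\mu}$ be a PDO of order $d\geq1$ with complex-valued coefficients $a_{\mu}\in C^{\infty}(\overline{\Omega})$. We extend the coefficients to functions from $C^{\infty}_{0}(\mathbb{R}^{n})$. By (P1), the operator $A:E^{s}_{p,q}(\Omega)\to E^{s-d}_{p,q}(\Omega)$ is bounded. From now on $A$ is elliptic in $\overline{\Omega}$, that is,
\begin{equation}\label{elliptic}
a(x,\xi):=\sum_{|\mu|=d}a_{\mu}(x)(i\xi)^{\mu}\neq0
\quad\mbox{for}\quad x\in\overline{\Omega},\;\;\xi\in\mathbb{R}^{n}\setminus\{0\}.
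\end{equation}

\begin{lemma}\label{lem-R}
For each integer $r\geq1$ there are linear mappings $R,S:\Sigma\to\Sigma$ such that $AR=I-S$ and that the operators
\begin{equation*}
R:E^{s}_{p,q}(\Omega)\to E^{s+d}_{p,q}(\Omega)\quad\mbox{and}\quad
S:E^{s}_{p,q}(\Omega)\to E^{s+r}_{p,q}(\Omega)
\end{equation*}
are bounded for all parameters \eqref{indexes}.
\end{lemma}

\begin{proof}
By homogeneity and compactness, \eqref{elliptic} persists for $x$ in an open set $U\supset\overline{\Omega}$. Take $\chi\in C^{\infty}_{0}(U)$ equal to $1$ on $\Omega$. Take also $\psi\in C^{\infty}(\mathbb{R}^{n})$ equal to $0$ near the origin and to $1$ for $|\xi|\geq1$. Then
\begin{equation*}
b(x,\xi):=\frac{\chi(x)\psi(\xi)}{a(x,\xi)}
\end{equation*}
(extended by zero) belongs to $\mathbf{S}^{-d}$, since it is smooth and is homogeneous in $\xi$ of degree $-d$ for $|\xi|\geq1$. The Leibniz rule gives
\begin{equation*}
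e^{-ix\cdot\xi}A(e^{ix\cdot\xi}b)=\sum_{|\mu|\leq d}a_{\mu}(x)(i\xi+\partial_{x})^{\mu}b
=\chi-\rho,\quad\mbox{where}\quad\rho\in\mathbf{S}^{-1}.
\end{equation*}
Indeed, the terms containing $d$ factors $\xi_{j}$ add up to $ab=\chi-\chi(1-\psi)$, where $1-\psi$ has compact support. Every other term contains at most $d-1$ such factors.

We may apply $A$ under the integral sign in \eqref{Op}, because this amounts to integration by parts in \eqref{test}. Since $\Op(\chi)f=(\chi Jf)\!\upharpoonright\!\Omega=f$, we obtain
\begin{equation*}
A\Op(b)=I-T,\quad\mbox{where}\quad T:=\Op(\rho).
\end{equation*}
By Lemma~\ref{lem-Op}, $\Op(b)$ raises the smoothness index by $d$, and $T$ raises it by $1$. Hence,
\begin{equation*}
R:=\Op(b)(I+T+\cdots+T^{r-1})\quad\mbox{and}\quad S:=T^{r}
\end{equation*}
are as required.
\end{proof}

\section{Main results}\label{sec3}

Let $X$ and $Y$ be quasi-Banach (resp., Banach) spaces continuously embedded in $\mathcal{D}'(\Omega)$. Then $X(A,Y)$ is a space of the same kind, since $u\mapsto(u,Au)$ identifies it with a closed subspace of $X\times Y$. Following \cite{CM24}, we call $Y$ \emph{admissible} if some space from $\mathcal{U}(\Omega)$ is continuously embedded in $Y$.

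Let $\mathfrak{F}$ be any interpolation functor on pairs of quasi-Banach (resp., Banach) spaces. Thus, $\mathfrak{F}[X_{0},X_{1}]$ is intermediate between $X_{0}\cap X_{1}$ and $X_{0}+X_{1}$, and a linear mapping that is bounded from $X_{j}$ to $Y_{j}$ for both $j\in\{0,1\}$ is bounded from $\mathfrak{F}[X_{0},X_{1}]$ to $\mathfrak{F}[Y_{0},Y_{1}]$.

The next result is \cite[Theorem~3.1]{CM24}, except that $d$ need not be even and $A$ need not be properly elliptic.

\begin{theorem}\label{th-main}
For each $j\in\{0,1\}$, let $X_{j}\in\mathcal{U}(\Omega)$ and an admissible $Y_{j}$ be quasi-Banach (resp., Banach) spaces. Write $X_{j}=E^{s}_{p,q}(\Omega)$ and put $Z_{j}:=E^{s-d}_{p,q}(\Omega)$, where all of $E$, $s$, $p$, and $q$ may depend on $j$. Then
\begin{equation}\label{main}
\mathfrak{F}[X_{0}(A,Y_{0}),X_{1}(A,Y_{1})]=
(\mathfrak{F}[X_{0},X_{1}])(A,\mathfrak{F}[Y_{0}\cap Z_{0},Y_{1}\cap Z_{1}]),
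\end{equation}
and the quasi-norms in these spaces are equivalent.
\end{theorem}

\begin{proof}
Put $V_{j}:=Y_{j}\cap Z_{j}$ and $W_{j}:=X_{j}(A,Y_{j})$. By admissibility and (P2), we can take $r$ in Lemma~\ref{lem-R} so large that $S:Z_{j}\to Y_{j}$ is bounded for both $j$. Let $P:=I-RA$. Then
\begin{equation*}
AR=I-S\quad\mbox{and}\quad AP=SA.
\end{equation*}
Since $A:X_{j}\to Z_{j}$ and $R:Z_{j}\to X_{j}$ are bounded, we have the four bounded operators
\begin{equation}\label{four}
I:W_{j}\to X_{j},\quad A:W_{j}\to V_{j},\quad
P:X_{j}\to W_{j},\quad R:V_{j}\to W_{j}.
\end{equation}
They remain bounded when $X_{j}$, $V_{j}$, and $W_{j}$ are replaced with $X:=\mathfrak{F}[X_{0},X_{1}]$, $V:=\mathfrak{F}[V_{0},V_{1}]$, and $W:=\mathfrak{F}[W_{0},W_{1}]$. The first two operators then give $W\hookrightarrow X(A,V)$. The last two show that every $u\in X(A,V)$ satisfies
\begin{equation*}
u=Pu+RAu\in W\quad\mbox{and}\quad\|u\|_{W}\leq c\,(\|u\|_{X}+\|Au\|_{V}),
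\end{equation*}
with $c$ independent of $u$. This proves \eqref{main}.
\end{proof}

The same operators yield \cite[Theorems 3.7 and 3.8]{CM24}.

\begin{theorem}\label{th-dense}
Let $X=E^{s}_{p,q}(\Omega)$, let $Y$ be admissible, and put $V:=Y\cap E^{s-d}_{p,q}(\Omega)$.
\begin{itemize}
\item[(i)] The space $X(A,Y)$ is separable whenever $X$ and $V$ are.
\item[(ii)] The set $C^{\infty}(\overline{\Omega})$ is dense in $X(A,Y)$ whenever it is dense in $X$ and in $V$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{four}, the mapping $(v,f)\mapsto Pv+Rf$ is continuous from $X\times V$ to $X(A,Y)$. It is onto because it sends $(u,Au)$ to $u$. It therefore takes dense sets to dense sets, which gives (i).

For (ii) it suffices to check that $R$, and hence $P$, preserves $C^{\infty}(\overline{\Omega})$. If $f\in C^{\infty}(\overline{\Omega})$, then $f\in B^{\sigma}_{\infty,\infty}(\Omega)$ for every $\sigma$. So the extension $JRf$ of $Rf$ lies in $\bigcap_{\sigma}B^{\sigma}_{\infty,\infty}(\mathbb{R}^{n})\subset C^{\infty}(\mathbb{R}^{n})$.
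\end{proof}

\begin{corollary}\label{cor-dense}
Let $X=E^{s}_{p,q}(\Omega)$ and $Y=G^{\alpha}_{\beta,\gamma}(\Omega)$, where $p,q,\beta,\gamma<\infty$. Then $X(A,Y)$ is separable and contains $C^{\infty}(\overline{\Omega})$ as a dense subset.
\end{corollary}

\begin{proof}
For finite exponents, the spaces over $\mathbb{R}^{n}$ contain the separable space $\mathcal{S}(\mathbb{R}^{n})$ densely, and the dyadic decomposition of each element converges to it \cite[Theorem~2.3.3 and its proof]{Triebel83}. Hence, $X$ is separable, and so is $V$, being isomorphic to a subspace of $Y\times E^{s-d}_{p,q}(\Omega)$. If $f\in X$ (resp., $f\in V$), then the partial sums of the dyadic decomposition of $Jf$ are smooth, and their restrictions to $\Omega$ tend to $f$ in $X$ (resp., in $V$). Now apply Theorem~\ref{th-dense}.
\end{proof}

\section{An application to elliptic problems with rough boundary data}\label{sec4}

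In this section $\Gamma:=\partial\Omega$ is of class $C^{\infty}$, and $A$ is properly elliptic of order $d=2l$. Let $B=(B_{1},\ldots,B_{l})$ be a system of boundary PDOs of orders $m_{j}\geq0$ that have smooth coefficients and satisfy the Lopatinskii condition for $A$. Put $\Lambda u:=(Au,Bu)$, $m:=\max_{j}m_{j}$, and
\begin{equation*}
\pi(p,n):=1/p+\max\{0,(n-1)(1/p-1)\}.
\end{equation*}
For $X=E^{s}_{p,q}(\Omega)$ we set
\begin{equation*}
X^{\Gamma}:=\prod_{j=1}^{l}B^{s-m_{j}-1/p}_{p,\tilde{q}}(\Gamma),
\end{equation*}
where $\tilde{q}:=q$ if $E=B$, and $\tilde{q}:=p$ if $E=F$. We write $H^{s}:=B^{s}_{2,2}(\Omega)=F^{s}_{2,2}(\Omega)$.

We start from the same three published results as \cite[Section~4]{CM24}.

\begin{itemize}
\item[(K1)] \cite[Theorems 1.3 and 5.2]{Johnsen96}. There are finite-dimensional spaces $N\subset C^{\infty}(\overline{\Omega})$ and $M\subset C^{\infty}(\overline{\Omega})\times(C^{\infty}(\Gamma))^{l}$ with the following property. If $X=E^{s}_{p,q}(\Omega)$ and $s>m+\pi(p,n)$, then $\Lambda:X\to E^{s-2l}_{p,q}(\Omega)\times X^{\Gamma}$ is bounded, its kernel is $N$, and $M$ is a direct complement of its range. Any smooth complement for one such $X$ may serve as $M$.
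\item[(K2)] \cite[Theorem~3]{KMM19}. If $s\leq m+1/2$ and $\lambda>\max\{-1/2,m-2l+1/2\}$, then $\Lambda$ extends by continuity from $C^{\infty}(\overline{\Omega})$ to a Fredholm operator $H^{s}(A,H^{\lambda})\to H^{\lambda}\times(H^{s})^{\Gamma}$ with kernel $N$ and index $\dim N-\dim M$.
\item[(K3)] \cite[Theorem~2.12(i)]{YSY15}. For $0<\theta<1$, the $\pm$-functor of Gustavsson and Peetre satisfies
\begin{equation*}
\langle E^{s_{0}}_{p_{0},q_{0}}(\mathbb{R}^{n}),E^{s_{1}}_{p_{1},q_{1}}(\mathbb{R}^{n}),\theta\rangle=E^{s}_{p,q}(\mathbb{R}^{n})
\end{equation*}
if $(s,1/p,1/q)=(1-\theta)(s_{0},1/p_{0},1/q_{0})+\theta(s_{1},1/p_{1},1/q_{1})$. By the usual retraction argument, this formula passes to $\Omega$ through (P3) and to $\Gamma$ through local charts.
\end{itemize}

The following result is \cite[Theorem~4.3]{CM24}.

\begin{theorem}\label{th-Fredholm}
Let $X=E^{s}_{p,q}(\Omega)$ and $Y=E^{\alpha}_{p,q}(\Omega)$, where $p,q\in(0,\infty)$ and $s\leq m+\pi(p,n)<\alpha+2l$. Then $\Lambda$ has a unique continuous extension from $C^{\infty}(\overline{\Omega})$ to an operator $X(A,Y)\to Y\times X^{\Gamma}$. Its kernel is $N$, and $M$ is a direct complement of its range. In particular, it is Fredholm of index $\dim N-\dim M$.
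\end{theorem}

\begin{proof}
All exponents in this proof are finite, so $C^{\infty}(\overline{\Omega})$ is dense in every source space by Corollary~\ref{cor-dense}. Continuous extensions of $\Lambda$ are thus unique and agree with the embeddings between these spaces.

Test functions biorthogonal to a basis of $N$ define a continuous projector $\Pi$ of $\mathcal{D}'(\Omega)$ onto $N$. We call an arbitrary pair $(X,Y)$ of spaces from $\mathcal{U}(\Omega)$ \emph{good} if the mapping $\mathcal{L}(u,h):=(\Lambda u+h,\Pi u)$ extends by continuity to an isomorphism
\begin{equation}\label{iso}
\mathcal{L}:X(A,Y)\times M\leftrightarrow Y\times X^{\Gamma}\times N.
\end{equation}
By the open mapping theorem, a pair is good if and only if the conclusion of Theorem~\ref{th-Fredholm} holds for it.

\emph{Step~$1$.} If $X$ is as in (K1) and $Y\hookrightarrow E^{s-2l}_{p,q}(\Omega)$, then $(X,Y)$ is good. Indeed, $M$ is smooth, so the first component of $\mathcal{L}(u,h)$ lies in $Y$ exactly when $Au$ does.

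The pairs $(H^{s},H^{\lambda})$ from (K2) are also good. The sum of $M$ and the range of $\Lambda$ is closed, and it contains all smooth data by (K1). So it is the whole target space. The sum is direct because the range has codimension $\dim M$.

\emph{Step~$2$.} Let now $X$ and $Y$ be as in the theorem. Choose $\theta\in(0,1)$ so close to $1$ that the equations
\begin{equation*}
\frac{1}{p}=\frac{1-\theta}{2}+\frac{\theta}{p_{1}}\quad\mbox{and}\quad
\frac{1}{q}=\frac{1-\theta}{2}+\frac{\theta}{q_{1}}
\end{equation*}
define $p_{1},q_{1}\in(0,\infty)$. Put $X_{0}:=H^{s_{0}}$ and $X_{1}:=E^{s_{1}}_{p_{1},q_{1}}(\Omega)$, where $s=(1-\theta)s_{0}+\theta s_{1}$. We take $s_{1}$ so large that
\begin{equation*}
s_{1}>m+\pi(p_{1},n),\quad s_{0}<0,\quad X_{1}\hookrightarrow X_{0},\quad
X_{1}^{\Gamma}\hookrightarrow X_{0}^{\Gamma}.
\end{equation*}
For large $\lambda$, the space $H:=H^{\lambda}$ is embedded in $Y$, $H^{s_{0}-2l}$, and $E^{s_{1}-2l}_{p_{1},q_{1}}(\Omega)$, and both pairs $(X_{j},H)$ are good by Step~1.

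The isomorphism \eqref{iso} for $(X_{1},H)$ is a restriction of that for $(X_{0},H)$, and hence the same is true of their inverses. So we may interpolate both $\mathcal{L}$ and $\mathcal{L}^{-1}$. Theorem~\ref{th-main} and (K3) give
\begin{equation*}
\langle X_{0}(A,H),X_{1}(A,H),\theta\rangle=X(A,H)\quad\mbox{and}\quad
\langle X_{0}^{\Gamma},X_{1}^{\Gamma},\theta\rangle=X^{\Gamma}.
\end{equation*}
Since interpolation functors commute with finite products, $(X,H)$ is good.

\emph{Step~$3$.} It remains to replace $H$ with $Y$. Take $r$ in Lemma~\ref{lem-R} so large that $S:E^{s-2l}_{p,q}(\Omega)\to H$ is bounded. Then
\begin{equation*}
P=I-RA:X\to X(A,H)\quad\mbox{and}\quad
R:Y\to E^{\alpha+2l}_{p,q}(\Omega)\hookrightarrow X(A,Y)
\end{equation*}
are bounded. For smooth $u$ we have $Bu=BPu+BRAu$. Estimating the first term by Step~2 and the second by (K1), we get $\|Bu\|_{X^{\Gamma}}\leq c\,\|u\|_{X(A,Y)}$. Thus, $\mathcal{L}$ extends to a bounded operator between the spaces in \eqref{iso}.

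If $\mathcal{L}(u,h)=0$, then $Au\in C^{\infty}(\overline{\Omega})$. So $u\in X(A,H)$, and $(u,h)=0$ by Step~2. If $y=(f,g,w)\in Y\times X^{\Gamma}\times N$, then the first component of $y-\mathcal{L}(Rf,0)$ is $Sf\in H$. By Step~2 this difference lies in the range of $\mathcal{L}$, and hence so does $y$. Therefore, $\mathcal{L}$ is bijective, and $(X,Y)$ is good.
\end{proof}

\section{Historical comments}\label{sec5}

For properly elliptic PDOs of even order, the statements in Sections \ref{sec3} and \ref{sec4} are due to Chepurukhina and Murach \cite{CM24}. Theirs is the closest earlier work and contains the only earlier proof of \eqref{main} for general spaces and functors that we know. Inner product Sobolev spaces over smooth domains were treated before by Kasirenko, Mikhailets, and Murach \cite{KMM19}.

The principle that an approximate right inverse allows one to interpolate graph spaces goes back to Lions and Magenes \cite[Chapter~1, Section~14.3]{LM72}. The splitting $u=Pu+RAu$ is taken from the proofs of \cite[Theorems 2.1 and 2.2]{CM24}. The construction in Lemma~\ref{lem-R} is a finite form of the classical parametrix method (see, e.g., \cite[Section~18.1]{Hormander85}). Lemma~\ref{lem-Op} also follows from known theorems on pseudodifferential operators (see \cite{Paivarinta83} and the references in \cite[Section~1]{Johnsen96}). The separation of variables in its proof is a standard device; compare Coifman and Meyer \cite{CoifmanMeyer78}.

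For constant coefficients, it is a familiar idea to invert $A$ by composing an extension operator with a volume potential. In that setting Kalton, Mayboroda, and Mitrea \cite[Theorem~1.5]{KMM07} interpolated the null spaces of $A$ over Lipschitz domains by the real and complex methods. Their case $Y_{0}=Y_{1}=\{0\}$ is not admissible and lies outside Theorem~\ref{th-main}.

The contribution of this note is to carry out the parametrix iteration on $\Omega$ itself and to use it in place of the auxiliary Dirichlet problem. Each factor $T$ begins with an extension and ends with a restriction. The identity $A\Op(b)=I-T$ is therefore exact, and neither nested cut-off functions nor a composition formula for symbols is needed.

As a result, the proof of Theorem~\ref{th-main} dispenses with the following parts of the proof in \cite{CM24}:
\begin{itemize}
\item the trace theorem and the Fredholm theory of \cite{FR95, Johnsen96};
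\item the determination of the kernel and index of the Dirichlet problem for $A^{r}A^{r\ast}+I$;
\item the smooth domain enclosing $\Omega$, the auxiliary spaces over it, and the transfer of the formula back to $\Omega$.
\end{itemize}
The only result we cite for Theorem~\ref{th-main} that is not cited in that proof is the Fourier multiplier theorem \cite[Theorem~2.3.7]{Triebel83}. Since no boundary conditions are posed, Theorem~\ref{th-main} also covers operators such as $\partial_{x_{1}}+i\partial_{x_{2}}$ and its square in planar domains.

The proof of density in \cite{CM24} approximates $Au$ by elements of $A(C^{\infty}(\overline{\Omega}))$, which leads to elliptic theory on a closed manifold. In Theorem~\ref{th-dense} any smooth approximation of $Au$ suffices. Finally, Theorem~\ref{th-Fredholm} is obtained in \cite{CM24} by six successive interpolations and a lemma on the interpolation of Fredholm operators. Here a single interpolation of isomorphisms is enough, because $R$ takes care of the parameter $\alpha$.

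\end{document}
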